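\documentclass[12pt]{article}
\usepackage{amsmath, amsthm, amssymb, mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\TTN}{\mathrm{TTN}_{\mathscr{T},\mathbf{V},\mathbf{r}}}
\newcommand{\cone}{\widehat{\mathrm{TTN}}_{\mathscr{T},\mathbf{V},\mathbf{r}}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\sgn}{sgn}

\title{Equations of Tree Tensor Network Varieties\\ via Low-Rank Substitutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

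\begin{document}

\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Ho\c{s}ten, Paul, Schmidt and Skurt that flattening minors generate the prime ideal of a tree tensor network variety. The proof applies one elementary lemma about a generic matrix once for each edge of the tree. It needs no Markov models, secant varieties or representation theory, and it does not assume that determinantal ideals are prime.
\end{abstract}

\section{Introduction}
A tree tensor network (TTN) stores a tensor of high order by means of small subspaces that are nested along a rooted tree. The format goes back to \cite{HK09}, and it contains the subspace (or Tucker) format and the tensor trains of \cite{Ose11}. For the algebraic geometry of these formats we refer to \cite{LW07, BBM15, BFHP25, HPSS26}.

The data of a TTN are a tree $\mathscr T$ with root $\rho$, complex vector spaces $\mathbf V=(V_\lambda)$ at the leaves, and positive integers $\mathbf r=(r_v)$ at the non-root vertices. They determine a projective variety $\TTN$ (Definition \ref{def:TTN}). Each vertex $v\neq\rho$ splits the leaves into those below $v$ and the rest, and so turns a tensor $\psi$ into a matrix $\psi^{(v)}$. Linear algebra shows that $\TTN$ is the locus where $\rank(\psi^{(v)})\le r_v$ for all $v$. Ho\c{s}ten, Paul, Schmidt and Skurt proved that these conditions also give the ideal \cite[Theorem 1.1]{HPSS26}. Our purpose is to give a simpler proof of their result.

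\begin{theorem}\label{thm:main}
Let $\mathscr T$, $\mathbf V$ and $\mathbf r$ be arbitrary, and let $\CC[\psi]$ be the polynomial ring in the entries of a generic tensor $\psi$ of format $\bigotimes_\lambda V_\lambda$. The homogeneous ideal of $\TTN$ in $\CC[\psi]$ is prime, and
\[
\mathcal I(\TTN)=\sum_{v\in\mathscr T\setminus\{\rho\}}\Big\langle (r_v+1)\text{-minors of }\psi^{(v)}\Big\rangle .
\]
\end{theorem}

The subspace case is due to Landsberg and Weyman \cite[Theorem 3.1]{LW07}, and the tensor train case was conjectured in \cite[Conjecture 5.10]{BFHP25}. The only earlier proof of the general case that we know is the one in \cite{HPSS26}. It identifies $\TTN$ with a general Markov model on a subdivision of $\mathscr T$. A theorem of Draisma and Kuttler \cite[Theorem 1.7]{DK09} then expresses the ideal as a sum of ideals of secant varieties of Segre varieties, and a second application of that theorem is used to discard the summands that are not determinantal. The primeness of generic determinantal ideals is a further input. The theorem of Draisma and Kuttler rests in turn on the Reynolds operator and the first fundamental theorem of invariant theory.

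We replace all of this by two observations. First, if one applies to an arbitrary tensor an operator of rank at most $r_v$ at every vertex $v\ne\rho$, working from the root towards the leaves, the result lies in the cone over $\TTN$ (Proposition \ref{prop:descriptions}). Second, such an operator can be cancelled when one tests membership in an ideal $J$ that contains the $(r+1)$-minors of a generic matrix $X$: if $f(gX)\in J$ for all $g$ of rank at most $r$, then $f\in J$ (Lemma \ref{lem:cancel}). An equation of $\TTN$ becomes zero after all the operators are substituted into it, and cancelling them one at a time proves the theorem. Apart from linear algebra and the chain rule, we only use that a polynomial vanishing on all singular matrices is divisible by the determinant.

Both observations have precedents. Composing projections from the root to the leaves is how tensors are truncated in the hierarchical singular value decomposition \cite{Gra10}. The statement of Lemma \ref{lem:cancel} is a form of Capelli's reduction of polynomials in many vectors to polynomials in few vectors \cite{Cap87}, \cite[Chapter II]{Wey39}. It can also be extracted from the description of determinantal ideals by Schur modules used in \cite{LW07}, or from the results on products of matrix varieties in \cite[Section 4]{DK09}, which extend work in \cite{AR08}. We prove it directly from two classical ideas, Cayley's $\Omega$-operator and Fischer's inner product on polynomials \cite{Fis18}. Our contribution is the short route from these ideas to Theorem \ref{thm:main}.

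Section \ref{sec:TTN} defines the varieties and parametrizes them by low-rank operators. Section \ref{sec:substitutions} proves the cancellation lemma. Section \ref{sec:ideal} deduces Theorem \ref{thm:main} and specializes it to tensor train and subspace varieties.

\section{Tree tensor networks and low-rank operators}\label{sec:TTN}
We begin with the definition of $\TTN$, in the notation of \cite{HPSS26}, and then give two other descriptions of its points.

Let $\mathscr T$ be a finite rooted tree with root $\rho$ and leaf set $\mathscr L$, where $\rho\notin\mathscr L$. We write $\ch(v)$ for the set of children of a vertex $v$, and $\mathscr L(v)$ for the set of leaves equal to or descending from $v$. Each leaf $\lambda$ carries a space $V_\lambda=\CC^{d_\lambda}$ with $d_\lambda\geq 1$. Each vertex $v\neq\rho$ carries a positive integer $r_v$, and we put $r_\rho=1$. No inequalities among these numbers are required. Let
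\[
W:=\bigotimes_{\lambda\in\mathscr L}V_\lambda,\qquad
W_v:=\bigotimes_{\lambda\in\mathscr L(v)}V_\lambda,\qquad
W_v':=\bigotimes_{\lambda\in\mathscr L\setminus\mathscr L(v)}V_\lambda .
\]

\begin{definition}[{\cite[Definition 2.1]{HPSS26}}]\label{def:TTN}
A tensor $\psi\in W$ belongs to the cone $\cone$ if there are linear subspaces $U_v\subseteq W_v$ with $\dim U_v\le r_v$, one for each $v\in\mathscr T$, such that
\[
\psi\in U_\rho\qquad\text{and}\qquad U_v\subseteq\bigotimes_{u\in\ch(v)}U_u\quad\text{for all }v\notin\mathscr L .
\]
The \emph{tree tensor network variety} $\TTN\subseteq\PP(W)$ is the projectivization of this cone. Its ideal $\mathcal I(\TTN)$ consists of the polynomials that vanish on the cone.
\end{definition}

Since $W=W_v\otimes W_v'$, we may write $\psi\in W$ as a matrix $\psi^{(v)}$ whose columns lie in $W_v$. This is the \emph{flattening} of $\psi$ at $v$. At the root it has the single column $\psi$. An operator $g\in\End(W_v)$ acts on $W$ as $g\otimes\mathrm{id}_{W_v'}$. We denote this action by $\psi\mapsto g\psi$, so that
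\begin{equation}\label{eq:action}
(g\psi)^{(v)}=g\cdot\psi^{(v)} .
\end{equation}
List the non-root vertices as $v_1,\dots,v_s$ in order of nondecreasing distance from $\rho$, and put
\[
\mathcal G_i:=\{g\in\End(W_{v_i}) : \rank(g)\le r_{v_i}\}.
\]
The equivalence of (a) and (b) below is known \cite{BBM15}, \cite[Proposition 2.2]{HPSS26}. We include its proof for completeness.

\begin{proposition}\label{prop:descriptions}
For $\psi\in W$ the following are equivalent.
\begin{itemize}
\item[(a)] $\psi\in\cone$.
\item[(b)] $\rank(\psi^{(v)})\le r_v$ for all $v\neq\rho$.
\item[(c)] $\psi=g_s\cdots g_1\varphi$ for some $\varphi\in W$ and some $g_1\in\mathcal G_1,\dots,g_s\in\mathcal G_s$.
\end{itemize}
\end{proposition}
\begin{proof}
Assume (a). The inclusions along the path from $\rho$ to $v$ give $\psi\in U_v\otimes W_v'$, and (b) follows.

Assume (b). Let $U_v$ be the column space of $\psi^{(v)}$, and let $p_v$ be a projection of $W_v$ onto $U_v$. By \eqref{eq:action} we have $p_v\psi=\psi$ for all $v$. Hence (c) holds with $\varphi=\psi$ and $g_i=p_{v_i}$. Moreover, for $v\notin\mathscr L$ the operator $\bigotimes_{u\in\ch(v)}p_u\in\End(W_v)$ fixes $\psi$, so it fixes every column of $\psi^{(v)}$. These columns therefore lie in its image $\bigotimes_{u\in\ch(v)}U_u$, which gives (a).

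Assume (c) and fix $i$. By \eqref{eq:action}, the flattening of $g_i\cdots g_1\varphi$ at $v_i$ has rank at most $r_{v_i}$. For $j>i$ the vertex $v_j$ is not an ancestor of $v_i$, so $\mathscr L(v_j)$ is either contained in $\mathscr L(v_i)$ or disjoint from it. Applying $g_j$ multiplies the flattening at $v_i$ by a matrix, on the left in the first case and on the right in the second. Neither operation increases the rank, so (b) holds.
\end{proof}

\begin{example}
Suppose that $\ch(\rho)=\{v,\lambda_3\}$ and $\ch(v)=\{\lambda_1,\lambda_2\}$, with $\CC^2$ at each leaf. Then the cone consists of the tensors
\[
(g_{\lambda_1}\otimes g_{\lambda_2}\otimes g_{\lambda_3})(g_v\otimes\mathrm{id})\,\varphi,\qquad \rank(g_u)\le r_u .
\]
It matters that $g_v$ is applied first. A rank one operator on $W_v$ can send $e_1\otimes e_1$ to $e_1\otimes e_1+e_2\otimes e_2$, and thereby increase the rank of the flattening at $\lambda_1$.
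\end{example}

\section{Low-rank substitutions in a generic matrix}\label{sec:substitutions}
This section concerns a single matrix, and the tree plays no role in it. For a $k\times k$ matrix $Y=(y_{ab})$ of indeterminates, \emph{Cayley's operator} is
\[
\Omega:=\det\Big(\frac{\partial}{\partial y_{ab}}\Big)
=\sum_{\sigma\in S_k}\sgn(\sigma)\,\frac{\partial^k}{\partial y_{1\sigma(1)}\cdots\partial y_{k\sigma(k)}} .
\]

\begin{lemma}\label{lem:fischer}
If $G\in\CC[Y]$ vanishes on all singular matrices and $\Omega G=0$, then $G=0$.
\end{lemma}
\begin{proof}
The determinant is irreducible, so $G=H\cdot\det Y$ for some $H\in\CC[Y]$ by the Nullstellensatz. Conjugate the coefficients in this identity and replace each $y_{ab}$ by $\partial/\partial y_{ab}$. We get $\overline G(\partial)=\overline H(\partial)\,\Omega$, and hence $\overline G(\partial)G=0$. If $G=\sum_\alpha c_\alpha y^\alpha$ is the expansion into monomials, then the constant term of $\overline G(\partial)G$ is $\sum_\alpha\alpha!\,|c_\alpha|^2$. Thus every $c_\alpha$ is zero.
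\end{proof}

\begin{lemma}[Cancellation]\label{lem:cancel}
Let $X$ be an $m\times n$ matrix of indeterminates, let $r\ge1$, and let $J\subseteq\CC[X]$ be an ideal containing all $(r+1)$-minors of $X$. Suppose that $f\in\CC[X]$ satisfies $f(gX)\in J$ for every $g\in\CC^{m\times m}$ of rank at most $r$. Then $f\in J$.
\end{lemma}
\begin{proof}
We show that $f(gX)\in J$ for every $g\in\CC^{m\times m}$, by induction on $k=\rank(g)$. The lemma is the case $g=\mathrm{id}$. For $k\le r$ there is nothing to prove, so let $k>r$. Factor $g=PQ$ with $P\in\CC^{m\times k}$ and $Q\in\CC^{k\times m}$, and put $Z=(z_{bj}):=QX$. The $k$-minors of $Z$ are linear combinations of $k$-minors of $X$, and these lie in $J$ by Laplace expansion. So the columns $Z_1,\dots,Z_n$ of $Z$ satisfy
\begin{equation}\label{eq:minors}
\det(Z_{j_1},\dots,Z_{j_k})\in J\qquad\text{for all }j_1,\dots,j_k\in\{1,\dots,n\},
\end{equation}
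where the determinant is zero if an index is repeated.

Let $\ell:\CC[X]\to\CC$ be any linear functional that vanishes on $J$. It suffices to prove that $\ell(f(gX))=0$. Take a $k\times k$ matrix $Y$ of new indeterminates. Applying $\ell$ to coefficients gives a map $\CC[X][Y]\to\CC[Y]$, also written $\ell$, which commutes with differentiating and with evaluating in $Y$. We verify the two hypotheses of Lemma \ref{lem:fischer} for
\[
G(Y):=\ell\big(f(PYQX)\big)\in\CC[Y].
\]
If $Y_0\in\CC^{k\times k}$ is singular, then $\rank(PY_0Q)<k$, so $G(Y_0)=0$ by induction.

To compute $\Omega G$, put $h(T):=f(PT)$ for a $k\times n$ matrix $T=(t_{aj})$ of indeterminates, so that $f(PYQX)=h(YZ)$. The chain rule gives
\[
\frac{\partial}{\partial y_{ab}}\big(h(YZ)\big)=\sum_{j=1}^n z_{bj}\,\frac{\partial h}{\partial t_{aj}}(YZ).
\]
Since $Z$ does not involve $Y$, we can iterate this rule with $(a,b)=(1,\sigma(1)),\dots,(k,\sigma(k))$. Summing over $\sigma\in S_k$ with signs, we obtain
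\[
\Omega\big(h(YZ)\big)=\sum_{j_1,\dots,j_k=1}^n\det(Z_{j_1},\dots,Z_{j_k})\,
\frac{\partial^kh}{\partial t_{1j_1}\cdots\partial t_{kj_k}}(YZ).
\]
By \eqref{eq:minors}, the right-hand side is a polynomial in $Y$ with coefficients in $J$. Applying $\ell$ gives $\Omega G=0$.

Lemma \ref{lem:fischer} now shows that $G=0$. In particular $\ell(f(gX))=G(\mathrm{id})=0$.
\end{proof}

\begin{example}
Let $m=n=2$, $r=1$ and $f=x_{11}x_{22}$. For $g_{a,b}=\left(\begin{smallmatrix}a&b\\a&b\end{smallmatrix}\right)$ we have $f(g_{a,b}X)=(ax_{11}+bx_{21})(ax_{12}+bx_{22})$. Here Lemma \ref{lem:cancel} is witnessed by the identity
\[
2f=f(g_{1,1}X)-f(g_{1,0}X)-f(g_{0,1}X)+\det X .
\]
\end{example}

\section{The ideal of a tree tensor network variety}\label{sec:ideal}
It remains to apply Lemma \ref{lem:cancel} at the vertices $v_1,\dots,v_s$ in turn. From now on the entries of $\psi$ are indeterminates.

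\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $I=\mathcal I(\TTN)$, and let $J$ be the ideal generated by all the minors in the theorem. Proposition \ref{prop:descriptions}(b) gives $J\subseteq I$. The elements of $\mathcal G_i$ are the products of a $\dim W_{v_i}\times r_{v_i}$ matrix and an $r_{v_i}\times\dim W_{v_i}$ matrix. By Proposition \ref{prop:descriptions}(c), the cone $\cone$ is therefore the image of an affine space under a polynomial map. So $I$ is the kernel of a homomorphism to a polynomial ring, and it is prime.

Now let $f\in I$. We claim that for $i=0,\dots,s$,
\begin{equation}\label{eq:claim}
f(g_s\cdots g_{i+1}\psi)\in J\qquad\text{for all }g_{i+1}\in\mathcal G_{i+1},\dots,g_s\in\mathcal G_s .
\end{equation}
For $i=0$ these polynomials are zero, since they vanish on all of $W$ by Proposition \ref{prop:descriptions}(c). Let $i\ge1$, fix $g_{i+1},\dots,g_s$, and put $F(\psi):=f(g_s\cdots g_{i+1}\psi)$. We regard $F$ as a polynomial in the entries of the generic matrix $X=\psi^{(v_i)}$. By \eqref{eq:action}, the claim for $i-1$ says that $F(gX)\in J$ for every $g$ of rank at most $r_{v_i}$. As $J$ contains the $(r_{v_i}+1)$-minors of $X$, Lemma \ref{lem:cancel} yields $F\in J$. This proves \eqref{eq:claim} by induction. For $i=s$ it reads $f\in J$, and therefore $I=J$.
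\end{proof}

We close with the two formats named in the introduction. In both, $\psi$ is a generic $d_1\times\cdots\times d_N$ tensor and the $r_i$ are positive integers.

\begin{corollary}\label{cor:special}
The ideal $\sum_i\langle (r_i+1)\text{-minors of }\psi^{(i)}\rangle$ is prime in each of the following cases.
\begin{enumerate}
\item \emph{Tensor trains:} $1\le i\le N-1$, and $\psi^{(i)}$ is the flattening that separates the first $i$ factors from the others.
\item \emph{Subspace varieties:} $1\le i\le N$, and $\psi^{(i)}$ is the flattening that separates the $i$th factor from the others.
\end{enumerate}
\end{corollary}
\begin{proof}
In the first case, take a path $\rho=u_0,u_1,\dots,u_{N-1}$ and attach the leaf $\lambda_i$ to $u_{i-1}$ for $1\le i\le N$. Put $r_{u_i}=r_i$ and $r_{\lambda_i}=d_i$, so that the leaves contribute no minors. In the second case, attach all $N$ leaves to the root and put $r_{\lambda_i}=r_i$. Then apply Theorem \ref{thm:main}.
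\end{proof}

\begin{remark}
For $N=2$, Corollary \ref{cor:special} is the classical theorem that the minors of a fixed size of a generic complex matrix generate a prime ideal. That theorem is an input to the proofs in \cite{LW07} and \cite{HPSS26}, while here it is a consequence.
\end{remark}

\begin{thebibliography}{BFHP25}

\bibitem[AR08]{AR08}
E.~S. Allman and J.~A. Rhodes.
Phylogenetic ideals and varieties for the general Markov model.
\emph{Adv. in Appl. Math.} 40 (2008), 127--148.

\bibitem[BBM15]{BBM15}
W.~Buczy\'nska, J.~Buczy\'nski, and M.~Micha{\l}ek.
The Hackbusch conjecture on tensor formats.
\emph{J. Math. Pures Appl.} 104 (2015), 749--761.

\bibitem[BFHP25]{BFHP25}
V.~Borovik, H.~Friedman, S.~Ho\c{s}ten, and M.~Pfeffer.
Numerical algebraic geometry for energy computations on tensor train varieties.
arXiv:2512.06939, 2025.

\bibitem[Cap87]{Cap87}
A.~Capelli.
\"Uber die Zur\"uckf\"uhrung der Cayley'schen Operation $\Omega$ auf gew\"ohnliche Polar-Operationen.
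\emph{Math. Ann.} 29 (1887), 331--338.

\bibitem[DK09]{DK09}
J.~Draisma and J.~Kuttler.
On the ideals of equivariant tree models.
\emph{Math. Ann.} 344 (2009), 619--644. Section numbers refer to arXiv:0712.3230.

\bibitem[Fis18]{Fis18}
E.~Fischer.
\"Uber die Differentiationsprozesse der Algebra.
\emph{J. Reine Angew. Math.} 148 (1918), 1--78.

\bibitem[Gra10]{Gra10}
L.~Grasedyck.
Hierarchical singular value decomposition of tensors.
\emph{SIAM J. Matrix Anal. Appl.} 31 (2010), 2029--2054.

\bibitem[HK09]{HK09}
W.~Hackbusch and S.~K\"uhn.
A new scheme for the tensor representation.
\emph{J. Fourier Anal. Appl.} 15 (2009), 706--722.

\bibitem[HPSS26]{HPSS26}
S.~Ho\c{s}ten, N.~Chakrabarty Paul, O.~T.~P. Schmidt, and D.~Skurt.
Equations of tree tensor network varieties.
arXiv:2608.19071, 2026.

\bibitem[LW07]{LW07}
J.~M. Landsberg and J.~Weyman.
On the ideals and singularities of secant varieties of Segre varieties.
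\emph{Bull. Lond. Math. Soc.} 39 (2007), 685--697.

\bibitem[Ose11]{Ose11}
I.~V. Oseledets.
Tensor-train decomposition.
\emph{SIAM J. Sci. Comput.} 33 (2011), 2295--2317.

\bibitem[Wey39]{Wey39}
H.~Weyl.
\emph{The Classical Groups: Their Invariants and Representations}.
Princeton University Press, 1939.

\end{thebibliography}

\end{document}
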